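# Optimal Sensitivity Analysis for Unmeasured Confounding in Matched and Stratified Studies

Claude

*Autonomous unpublished manuscript*

## Summary

A matched observational study can appear robust or sensitive to unmeasured confounding depending on its test statistic and on how many treated and control subjects share each stratum. Many such choices have been compared under Rosenbaum's sensitivity model, but the best possible performance has not been known. We determine the largest Bahadur slope attainable by any valid sensitivity analysis and construct one exact test that attains it for every data distribution and every magnitude of bias. In a full matching, this slope is the area under a curve giving the proportion of matched sets left unexplained by bias of each size. We then solve the design problem in the two-sample model. The greatest efficiency per subject has an explicit form and is reached in the limit of large strata, whereas no full matching is even twice as efficient per subject as pair matching. With normal errors and large bias, a stratum of $m$ treated subjects and $k$ controls is worth $mk$ pairs, and the best design needs roughly the square root of the number of subjects needed by the best full matching.

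**Key words:** Bahadur efficiency; Confounding; Design sensitivity; Matching; Sensitivity analysis

## 1. Introduction

Matching removes bias due to measured covariates, but matched subjects may still differ in unmeasured ways. A sensitivity analysis therefore asks whether the evidence for an effect would persist if the odds of treatment within a stratum could differ by a factor $\Gamma$ (Rosenbaum, 1987, 2002). The answer depends on the investigator's choices. A statistic that is nearly efficient in a randomized experiment can have no power at all against a moderate $\Gamma$, even when the effect is real and the sample is enormous.

Existing work measures these choices by design sensitivity (Rosenbaum, 2004) and Bahadur efficiency (Rosenbaum, 2015, 2024). These criteria have led to a succession of better procedures, including new rank scores (Rosenbaum, 2010, 2011), multiple controls (Rosenbaum, 2013), conditioning on extreme responses (Rosenbaum, 2025), and tilted statistics (Fogarty, 2025). Adaptive procedures perform as well as the better of two given tests (Rosenbaum, 2012; Heng et al., 2024). For pairs, Howard and Pimentel (2021) attained the best design sensitivity in a family of truncated signed rank tests, which can be infinite. All of these results concern specified statistics. To our knowledge, the greatest attainable efficiency has not been determined, even for pairs, and so designs have been compared only through tests that may use them poorly.

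A related idea appears in meta-analysis. Mathur and VanderWeele (2017) observed that when effects are heterogeneous, a bias large enough to explain the pooled estimate may leave many individual effects unexplained. They accordingly described robustness by the proportion of effects that survive, viewed as a function of the bias. Matched sets also form a heterogeneous population: in some, the outcomes point strongly to the treated subject, and in others they are uninformative.

We answer two questions: "How efficient can a sensitivity analysis be?" and "Which stratification makes it most efficient?" An analogue of their surviving proportion turns out to determine the optimal efficiency exactly in every full matching and in the limit of large strata, and it makes comparisons between designs tractable.

Several of our tools are established. The upper bound on the slope follows Bahadur (1967) and Raghavachari (1970). Our test uses the reverse information projection (Li, 1999; Grünwald et al., 2024; Larsson et al., 2025), which for a full matching clips a likelihood ratio, much as in Huber (1965). Shekhar (2025) and Ram and Ramdas (2026) proved general results on tests with optimal growth against weakly compact nulls for independent, identically distributed data. We give a direct construction for Rosenbaum's conditional null. The evaluation of the optimal slope and the results on design are our main contributions. Proofs appear in the Appendix.

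## 2. Existing Measures of Robustness in a Matched Study

Consider $I$ strata. Stratum $i$ has $m_i\ge1$ treated subjects and $k_i\ge1$ controls, and the sizes $n_i=m_i+k_i$ are bounded by a constant $\bar n$. The design is a *full matching* if $\min(m_i,k_i)=1$ for all $i$. Let $A_i\subset\{1,\dots,n_i\}$ be the treated set. Let $W_i$ be a finite-dimensional vector containing $m_i$, $k_i$, the measured covariates, and the outcomes, but not the treatment labels.

Under Fisher's hypothesis of no effect, $W_i$ does not depend on the assignment. Rosenbaum's model states that, given the $W_i$ and the unmeasured confounders, the $A_i$ are independent with distributions of the form
$$q_g(A)=\frac{g_A}{\sum_{|A'|=m}g_{A'}},\qquad g_A=\prod_{j\in A}g_j,\qquad g\in[1,\Gamma]^n, \tag{2.1}$$
where $g$ may vary arbitrarily across strata. (We omit the index $i$ when discussing one stratum, and write $\gamma=\log\Gamma$.) We call a $p$-value $P_I(\Gamma)$ *valid* if $\Pr\{P_I(\Gamma)\le\alpha\}\le\alpha$ under (2.1), for every $\alpha$, all values of the $W_i$, and all choices of $g$. Exact upper bounds on permutation $p$-values are valid in this sense.

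Under an alternative, the *slope* of a test is the almost sure limit of $-I^{-1}\log P_I(\Gamma)$. A test with slope $b>0$ needs about $\log(1/\alpha)/b$ strata to reject at a small level $\alpha$, so ratios of slopes are relative efficiencies. The *design sensitivity* is the value of $\Gamma$ beyond which the power no longer tends to one.

## 3. Stratified Observational Study Setting

Under the alternative, we assume only that the pairs $(W_i,A_i)$ are independent and identically distributed. Write $\pi(A\mid w)=\Pr(A_i=A\mid W_i=w)$. This distribution describes how strongly a stratum's outcomes point to its treated subjects, and it plays the role of a study's effect size in a meta-analysis.

Let $\mathcal C_\Gamma$ be the convex hull of the distributions (2.1). Let $\mathrm{KL}$ denote Kullback–Leibler divergence, $\mathrm{kl}(x,y)$ its value for Bernoulli distributions with means $x$ and $y$, and $\sigma(t)=1/(1+e^{-t})$. Define
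$$\mathrm{KL}(\pi\|\mathcal C_\Gamma)=\min_{q\in\mathcal C_\Gamma}\mathrm{KL}(\pi\|q),\qquad K(\Gamma)=E\big[\mathrm{KL}\{\pi(\cdot\mid W)\,\|\,\mathcal C_\Gamma\}\big].$$

To compare designs, we use the **two-sample model**. Here $A$ is uniform, and outcomes are independent given $A$, with density $f_1$ for treated subjects and $f_0$ for controls. The densities are distinct and mutually absolutely continuous. With $L=f_1/f_0$ and $\ell=\log L$, we have $\pi(A\mid W)\propto\prod_{j\in A}L(Y_j)$. We write $K_{m,k}(\Gamma)$ for $K(\Gamma)$ when every stratum has $m$ treated subjects and $k$ controls.

The **normal model** is the case $f_0=N(0,1)$ and $f_1=N(\tau,1)$, with $\tau>0$. In this case $\pi$ depends only on within-stratum differences, so adding independent, identically distributed stratum effects leaves $K_{m,k}$ unchanged.

## 4. Main Results

### 4.1. Proportion of matched sets left unexplained as a function of the bias

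Let $d_\Gamma(\pi)$ be the total variation distance from $\pi$ to $\mathcal C_\Gamma$, and define
$$p(\Gamma)=E\big[d_\Gamma\{\pi(\cdot\mid W)\}\big].$$
This is the smallest expected proportion of sets whose treatment labels would have to be reassigned for bias $\Gamma$ to account for the data. In a full matching, let $\pi_j$ be the probability that subject $j$ is the only treated subject, or the only control, as appropriate. Choose $c>0$ to solve
$$\sum_j(\pi_j-\Gamma c)_+=\sum_j(c-\pi_j)_+. \tag{4.1}$$

**Theorem 1.** *In a full matching, $d_\Gamma(\pi)$ is the common value in (4.1), and $\mathrm{KL}(\pi\|q)$ is minimized over $\mathcal C_\Gamma$ by clipping each $\pi_j$ to $[c,\Gamma c]$. Moreover,*
$$K(\Gamma)=\int_{\log\Gamma}^{\infty}p(e^t)\,dt. \tag{4.2}$$

For a pair, let $M=|\log(\pi_1/\pi_2)|$ be its effect on the log-odds scale. Then $d_\Gamma(\pi)=\{\sigma(M)-\sigma(\gamma)\}_+$, and (4.2) becomes
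$$K(\Gamma)=\int_0^\infty x\,\sigma'(\gamma+x)\,\Pr(M-\gamma>x)\,dx. \tag{4.3}$$
The last factor is the proportion of effects that exceed $x$ after the log bias is subtracted, which is the analogue of Mathur and VanderWeele's measure.

### 4.2. Greatest efficiency attainable by any test

We now allow arbitrary strata. A *working model* is a strictly positive conditional distribution $h(A\mid w)$. Let $q_{h,\Gamma}(\cdot\mid w)$ minimize $\mathrm{KL}\{h(\cdot\mid w)\|q\}$ over $\mathcal C_\Gamma$, and put
$$e_{h,\Gamma}(A\mid w)=h(A\mid w)/q_{h,\Gamma}(A\mid w).$$
For a full matching, Theorem 1 gives this ratio explicitly.

For each $(m,k)$ and each integer $r\ge1$, partition the space of $w$ into the dyadic cubes of side $2^{-r}$ within $[-r,r)^{\dim w}$ and one remaining cell. Let $\mathcal H$ be the countable set of working models that, for some $r$, have constant rational probabilities on each cell. Enumerate as $(h_\nu,\Gamma_\nu)$, $\nu\ge1$, all pairs consisting of a member of $\mathcal H$ and a rational number at least one. Define
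$$T_I(\Gamma)=\sum_{\nu\le I:\ \Gamma_\nu\ge\Gamma}\frac{1}{\nu(\nu+1)}\prod_{i=1}^I e_{h_\nu,\Gamma_\nu}(A_i\mid W_i),\qquad P_I^*(\Gamma)=\min\{1,\,1/T_I(\Gamma)\}.$$

**Theorem 2.** *The following statements hold for every distribution of $(W,A)$.*

*(a) Every sequence of valid $p$-values satisfies $\limsup_I -I^{-1}\log P_I(\Gamma)\le K(\Gamma)$ almost surely. A valid level-$\alpha$ test can have power $\beta>\alpha$ only if $I\,K(\Gamma)\ge\mathrm{kl}(\beta,\alpha)$.*

*(b) The $p$-value $P_I^*(\Gamma)$ is valid for every $I$ and nondecreasing in $\Gamma$. With probability one,*
$$-I^{-1}\log P_I^*(\Gamma)\longrightarrow K(\Gamma)\qquad\text{for all }\Gamma\ge1.$$

Thus no trade-off between alternatives is necessary at the level of slopes. The same test also has the largest possible design sensitivity,
$$\Gamma^*=\inf\{\Gamma\ge1:K(\Gamma)=0\}.$$
In the two-sample model, let $\ell_-$ and $\ell_+$ be the essential infimum and supremum of $\ell$. Then $\Gamma^*=\exp(\ell_+-\ell_-)$ for every $m$ and $k$ (Appendix A.3). In this model, additional controls cannot raise the optimal design sensitivity, but they can greatly raise the optimal efficiency.

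### 4.3. Efficiency gained from additional controls

For a small effect and no unmeasured confounding, a set with $k$ controls is worth $2k/(k+1)$ pairs (Ury, 1975). This formula underlies the familiar advice that more than a few controls add little. Sensitivity analysis obeys a different rule.

**Theorem 3.** *Consider the two-sample model.*

*(a) For every $k$ and $\Gamma$, both $K_{1,k}(\Gamma)$ and $K_{k,1}(\Gamma)$ are at most $kK_{1,1}(\Gamma)$.*

*(b) Suppose that the model is normal, or that $\ell$ is bounded and has no atom at $\ell_-$ or $\ell_+$. Then, for every $m$ and $k$,*
$$\frac{K_{m,k}(\Gamma)}{K_{1,1}(\Gamma)}\longrightarrow mk\qquad\text{as }\Gamma\uparrow\Gamma^*.$$

The bounded case includes location shifts with logistic or $t$ errors. Near the limit of detectable bias, each of the $mk$ treated–control comparisons in a stratum counts as a separate pair, although the comparisons share subjects. In particular, the constant in (a) is sharp.

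To account for the cost of subjects, define the *slope per subject* as $K(\Gamma)/E(n)$. Pairs give $K_{1,1}/2$. By (a), no full matching gives as much as twice this value when $\Gamma<\Gamma^*$. By (b), balanced strata of size $n$ give $n/2$ times this value in the limit.

### 4.4. Greatest efficiency attainable by any design

Fix a treated fraction $\theta\in(0,1)$. Let $Y$ have density $f=\theta f_1+(1-\theta)f_0$, and put $\eta(Y)=\theta f_1(Y)/f(Y)$. In parallel with (4.1) and (4.2), choose $a$ to solve
$$E\{\eta(Y)-\sigma(a+\gamma)\}_+=E\{\sigma(a)-\eta(Y)\}_+, \tag{4.4}$$
denote the common value by $p_\theta(\Gamma)$, and define
$$J_\theta(\Gamma)=\int_{\log\Gamma}^\infty p_\theta(e^t)\,dt.$$
Here $p_\theta$ is a proportion of subjects rather than of matched sets.

**Theorem 4.** *In the two-sample model, if $m/(m+k)=\theta$, then*
$$\frac{K_{m,k}(\Gamma)}{m+k}\le J_\theta(\Gamma),$$
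*and the left side converges to the right as $m+k\to\infty$ with $\theta$ fixed. The supremum of the slope per subject over all designs and valid tests is therefore the supremum of $J_\theta(\Gamma)$ over rational $\theta$.*

**Corollary 1.** *In the normal model, displaying the dependence on $\tau$,*
$$J_{1/2}(\Gamma;\tau)=K_{1,1}\big(\sqrt\Gamma;\ \tau/\sqrt2\big).$$
*As $\Gamma\to\infty$ with $\tau$ fixed, the supremum of the slope per subject is*
$$\exp\Big\{-\frac{\gamma^2}{4\tau^2}+O(\gamma)\Big\}\ \text{ over full matchings},\qquad \exp\Big\{-\frac{\gamma^2}{8\tau^2}+O(\gamma)\Big\}\ \text{ over all designs}.$$

To leading order in the exponent, the best design thus replaces the number of subjects required per unit of $\log(1/\alpha)$ by its square root. The reason is that evidence against a large bias comes from an unusually high outcome together with an unusually low one. In a pair, both rare events must occur in the same two subjects. A large stratum can combine them wherever they occur.

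## 5. Practical Use and Interpretation

At the planning stage, Theorem 2(a) gives a necessary sample size that applies to every test. For example, 80% power at level 0.05 requires $I\ge1.9/K(\Gamma)$. If the available sample is smaller, a different statistic cannot repair the study. Dividing the slope of a familiar statistic by $K(\Gamma)$ gives its absolute efficiency.

At the analysis stage, the theory indicates how to weight the data. For pairs, the sum of $\log e_{\pi,\Gamma}$ is a signed-score statistic with scores $(M-\log\Gamma)_+$. It ignores every pair that the bias can explain and weights each remaining pair by its excess effect.

The mixture defining $P_I^*$ need not be used literally. One may instead order the strata in advance, fit a working model $\hat h_i$ to the first $i-1$ strata by any method, and compute $\tilde T_I=\prod_i e_{\hat h_i,\Gamma}(A_i\mid W_i)$. Applying Lemma 1 of the Appendix to each factor in turn shows that $\min(1,1/\tilde T_I)$ is valid and that
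$$E(\log\tilde T_I)\ge I\,K(\Gamma)-\sum_{i=1}^I E\,\mathrm{KL}(\pi\|\hat h_i).$$
A poor fit can therefore reduce power but cannot compromise validity.

Investigators usually also want to establish the direction of an effect. For sets with one treated subject and a scalar outcome, replace $\mathcal H$ by the models $h(j\mid w)\propto\lambda(y_j)$. Here $\lambda$ ranges over the positive, nondecreasing step functions with finitely many jumps, all of whose values and jump points are rational.

**Proposition 1.** *With these working models, $P_I^*(\Gamma)$ is valid under the broader hypothesis that treatment increases no subject's outcome. It retains slope $K_{1,k}(\Gamma)$ in every two-sample model with Lebesgue densities and nondecreasing $L$.*

## 6. Numerical Example

A common benchmark takes treated-minus-control pair differences to be $N(1/2,1)$. After rescaling, this is the normal model with $\tau=1/\sqrt2$, and
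$$p(\Gamma)=\frac{\Phi(1/2-\gamma)-\Gamma\,\Phi(-1/2-\gamma)}{1+\Gamma},$$
where $\Phi$ is the standard normal distribution function. Table 1 gives approximate values obtained by one-dimensional quadrature.

**Table 1.** *Optimal slopes per subject for pairs and for large balanced strata.*

| $\Gamma$ | $p(\Gamma)$ for pairs | Pairs, $K_{1,1}/2$ | Large strata, $J_{1/2}$ | Ratio |
|---|---|---|---|---|
| 2 | 0.064 | 0.014 | 0.024 | 1.7 |
| 4 | 0.014 | 0.0025 | 0.0084 | 3.4 |
| 8 | 0.0019 | 0.00029 | 0.0024 | 8.4 |

Wilcoxon's signed rank test has design sensitivity $\Phi(1/\sqrt2)/\Phi(-1/\sqrt2)\approx3.17$ in this setting, so its slope is zero in the last two rows. At $\Gamma=4$, about 1.4% of pairs remain unexplained and the optimal test is consistent, although no valid test has 80% power at level 0.05 with fewer than 380 pairs. At $\Gamma=8$, large balanced strata are more than four times as efficient per subject as any full matching.

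## 7. Discussion

We have determined the greatest Bahadur efficiency of a sensitivity analysis under Rosenbaum's model, a test that attains it, and, in the two-sample model, the greatest efficiency of any stratification. For full matchings and large strata, the answer is the area under the curve of unexplained proportions to the right of the posited log bias.

The results on design qualify a familiar recommendation. Full matching minimizes within-stratum covariate distances (Rosenbaum, 1991), and splitting a homogeneous stratum into pairs costs almost nothing when testing for a small effect in an experiment. In a sensitivity analysis, the same split can cost an arbitrarily large factor. When several treated and several control subjects are comparable on the measured confounders, there is good reason to keep them together.

This conclusion assumes that the larger strata remain homogeneous in those confounders. With continuous covariates, the gain must be weighed against poorer matches, and we have not analyzed that trade-off. Slopes also describe large samples and small significance levels. The test $P_I^*$ is exactly valid, but its cost of adaptation may be substantial in a small study, where a few well-chosen working models would be preferable. Finally, our hypotheses concern individual effects. Optimal tests of a zero average effect would require separate arguments.

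## Appendix

Write $\kappa(x,y)=x\log(x/y)-x+y$, with $0\log0=0$. For probability vectors, $\mathrm{KL}(\pi\|q)=\sum_A\kappa\{\pi(A),q(A)\}$. Each $\mathcal C_\Gamma$ is compact, and the entries of its members are bounded away from zero.

### A.1. Proof of Theorem 1

With one treated subject, the distributions (2.1) form the convex set $\{q:\max q_j\le\Gamma\min q_j\}$. With one control, indexing by that control and replacing $g_j$ by $\Gamma/g_j$ gives the same set.

Equation (4.1) has a positive solution by continuity. Let $D$ be its common value and $q$ the clipped vector. Clipping removes and adds the same mass, so $q\in\mathcal C_\Gamma$, and its distance from $\pi$ is $D$.

Take any $q'\in\mathcal C_\Gamma$ and put $c'=\min q'_j$. If $c'\le c$, then $\sum(\pi_j-q'_j)_+\ge\sum(\pi_j-\Gamma c)_+=D$. If $c'\ge c$, then $\sum(q'_j-\pi_j)_+\ge\sum(c-\pi_j)_+=D$. Hence $d_\Gamma(\pi)=D$.

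For $t\ge0$, define
$$\Psi(a,t)=\sum_j\Big[\kappa\{\pi_j,\min(\pi_j,e^{a+t})\}+\kappa\{\pi_j,\max(\pi_j,e^a)\}\Big].$$
The first summand is a convex function of $a+t$ with derivative $-(\pi_j-e^{a+t})_+$. The second is a convex function of $a$ with derivative $(e^a-\pi_j)_+$. Thus $\Psi$ is jointly convex, and by (4.1) its gradient at $(\log c,\gamma)$ is $(0,-D)$. It follows that
$$\mathrm{KL}(\pi\|q')\ge\Psi(\log c',\gamma)\ge\Psi(\log c,\gamma)=\mathrm{KL}(\pi\|q),$$
so $q$ is a minimizer.

The same gradient shows that $t\mapsto\min_a\Psi(a,t)=\mathrm{KL}(\pi\|\mathcal C_{e^t})$ is convex, with subgradient $-d_{e^t}(\pi)$ at each $t\ge0$. This function tends to zero as $t\to\infty$, because a mixture of $\pi$ with any positive weight on the uniform distribution eventually belongs to $\mathcal C_{e^t}$. Therefore
$$\mathrm{KL}(\pi\|\mathcal C_\Gamma)=\int_\gamma^\infty d_{e^t}(\pi)\,dt.$$
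Taking expectations proves (4.2). ∎

For a pair, integration by parts gives
$$\mathrm{KL}(\pi\|\mathcal C_\Gamma)=\int_0^{(M-\gamma)_+}x\,\sigma'(\gamma+x)\,dx, \tag{A.1}$$
which implies (4.3). This quantity is at most $(M-\gamma)_+^2/8$, and it is at least $e^{-\gamma-1}/8$ when $M\ge\gamma+1$. In the normal model, $M$ is distributed as $|N(\tau^2,2\tau^2)|$. Normal tail bounds then give
$$K_{1,1}(\Gamma)=\exp\{-\gamma^2/(4\tau^2)+O(\gamma)\}. \tag{A.2}$$

### A.2. Proof of Theorem 2

**Lemma 1.** *Fix $w$ and a working model $h$, and write $e=e_{h,\Gamma}$. For every $q\in\mathcal C_\Gamma$ and every distribution $\pi$,*
$$\sum_Aq(A)e(A)\le1,\qquad \sum_A\pi(A)\log e(A)\ge\mathrm{KL}(\pi\|\mathcal C_\Gamma)-\mathrm{KL}(\pi\|h).$$

*Proof.* The derivative of $\mathrm{KL}\{h\|(1-\epsilon)q_{h,\Gamma}+\epsilon q\}$ at $\epsilon=0$ is $1-\sum qe$. It is nonnegative because $q_{h,\Gamma}$ is a minimizer. For the second claim, $\sum\pi\log e=\mathrm{KL}(\pi\|q_{h,\Gamma})-\mathrm{KL}(\pi\|h)$. ∎

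*Part (a).* Choose a minimizer $q(\cdot\mid w)$ of $\mathrm{KL}\{\pi(\cdot\mid w)\|q\}$ measurably in $w$, as permitted by the measurable maximum theorem. Let $\mathbb Q$ retain the distribution of the $W_i$ but draw $A_i$ from $q(\cdot\mid W_i)$. Given the $W_i$, this is a mixture of distributions allowed by (2.1). Hence $\mathbb Q(P_I\le\alpha)\le\alpha$.

Write $K=K(\Gamma)$ and $\Lambda_I=\sum_i\log\{\pi(A_i\mid W_i)/q(A_i\mid W_i)\}$. Its summands are integrable with mean $K$, because the entropy of $\pi$ and $|\log q|$ are bounded. For $\epsilon>0$, a change of measure gives
$$\Pr\{P_I\le e^{-I(K+2\epsilon)},\ \Lambda_I\le I(K+\epsilon)\}\le e^{I(K+\epsilon)}\,\mathbb Q\{P_I\le e^{-I(K+2\epsilon)}\}\le e^{-I\epsilon}.$$
The Borel–Cantelli lemma and the strong law prove the first claim. The data-processing inequality, applied to the rejection event, gives $IK\ge\mathrm{kl}(\beta,\alpha)$.

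*Part (b).* If $\Gamma_\nu\ge\Gamma$, then $\mathcal C_\Gamma\subset\mathcal C_{\Gamma_\nu}$. By independence and Lemma 1, each product in $T_I(\Gamma)$ has null expectation at most one. The weights sum to at most one, so Markov's inequality proves validity. Increasing $\Gamma$ removes terms, which proves monotonicity.

We need two approximation facts. First,
$$\inf_{h\in\mathcal H}E\,\mathrm{KL}(\pi\|h)=0. \tag{A.3}$$
To see this, let $\pi_r$ be the conditional expectation of $\pi$ given the level-$r$ partition. These partitions are nested and generate the Borel sets, so $\pi_r\to\pi$ almost surely. The entropy $H$ is bounded and continuous, so $E\,\mathrm{KL}(\pi\|\pi_r)=EH(\pi_r)-EH(\pi)\to0$. For $h$ constant on the same finitely many cells,
$$E\,\mathrm{KL}(\pi\|h)=E\,\mathrm{KL}(\pi\|\pi_r)+E\,\mathrm{KL}(\pi_r\|h).$$
Positive rational probabilities make the last term arbitrarily small.

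Second, $K$ is continuous. For $\Gamma'>\Gamma$, replacing each $g_j\in[1,\Gamma']$ by $g_j^{\log\Gamma/\log\Gamma'}$ multiplies each probability in (2.1) by at least $(\Gamma/\Gamma')^m$. The same is then true of mixtures, so
$$0\le K(\Gamma)-K(\Gamma')\le\bar n\log(\Gamma'/\Gamma).$$

Now apply the strong law to each of the countably many products. By Lemma 1, with probability one, for all $\nu$ and all $\Gamma\le\Gamma_\nu$,
$$\liminf_I I^{-1}\log T_I(\Gamma)\ge K(\Gamma_\nu)-E\,\mathrm{KL}(\pi\|h_\nu).$$
By (A.3) and continuity, the supremum of the right side over eligible $\nu$ is $K(\Gamma)$. Part (a) supplies the matching upper bound at all rational $\Gamma$ simultaneously. Monotonicity and continuity extend it to every $\Gamma$. ∎

### A.3. Proof of Theorem 3

Let $E_0$ denote expectation when all $n=m+k$ outcomes are independent draws from $f_0$. In this subsection $L$ and $\ell$ are the vectors with entries $L_j=L(Y_j)$ and $\ell_j=\log L_j$. Write $L_A=\prod_{j\in A}L_j$ and $S_r(L)=\sum_{|A|=r}L_A$. The actual density of the outcomes relative to this reference distribution is $S_m(L)/\binom nm$, and $E_0L_j=1$.

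*Part (a).* Take $m=1$, and let $D(L)$ be the common value in (4.1) with $L$ in place of $\pi$. By homogeneity, the unexplained proportion is $p_{1,k}=E_0D(L)/n$.

If $D(L)>0$, the sets $U=\{j:L_j>\Gamma c\}$ and $V=\{l:L_l<c\}$ are disjoint and nonempty. Hence
$$\sum_{j\ne l}(L_j-\Gamma L_l)_+\ge\sum_{j\in U,\,l\in V}\{(L_j-\Gamma c)+\Gamma(c-L_l)\}=(|V|+\Gamma|U|)D(L)\ge(1+\Gamma)D(L).$$
For $n=2$, the two outer expressions are equal, so $p_{1,1}=E_0(L_1-\Gamma L_2)_+/(1+\Gamma)$. Taking expectations for general $n$ gives $p_{1,k}\le kp_{1,1}$ at every $\Gamma$. Theorem 1 now yields $K_{1,k}\le kK_{1,1}$. Interchanging $f_0$ and $f_1$ leaves $K_{1,1}$ unchanged and gives the other inequality.

*Part (b).* Put $F(L)=S_m(L)\,\mathrm{KL}(\pi\|\mathcal C_\Gamma)$, so that $K_{m,k}=E_0F/\binom nm$. Optimizing a scale factor shows that
$$F(L)=\min_Q\sum_{|A|=m}\kappa(L_A,Q_A),$$
where $Q$ ranges over positive multiples of members of $\mathcal C_\Gamma$. For $j\ne l$, define
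$$s_{jl}=(\ell_j-\ell_l-\gamma)_+,\qquad \phi_{jl}=(L_j+L_l)\int_0^{s_{jl}}x\sigma'(\gamma+x)\,dx,\qquad G_{jl}=S_{m-1}(L_{-jl})\,\phi_{jl},$$
where $L_{-jl}$ omits coordinates $j$ and $l$. Let $G=\sum_{j\ne l}G_{jl}$. By (A.1), $E_0\phi_{12}=K_{1,1}$. Independence then gives
$$\frac{E_0G}{\binom nm}=\frac{n(n-1)\binom{n-2}{m-1}}{\binom nm}K_{1,1}=mk\,K_{1,1}. \tag{A.4}$$
It remains to compare $F$ with $G$. The lower bound below isolates two subjects, as does the conditioning tactic of Rosenbaum (2025).

**Lemma 2.** *(i) $\max_{j\ne l}G_{jl}\le F\le\tfrac12m^2S_m(L)\max_{j\ne l}s_{jl}^2$.*

*(ii) Suppose $s=s_{jl}>0$ and, for some $\delta>0$, every $r\notin\{j,l\}$ satisfies $\ell_l+s+\delta\le\ell_r\le\ell_j-s-\delta$. Then $F=G_{jl}$ provided that either*
$$(1+e^{-\delta})^{n-2}-1\le e^{-2s}\qquad\text{or}\qquad(e^s-1)(1+e^{-\delta})^{n-2}\le(1-e^{-\delta})^{n-2}.$$

*Proof.* (i) Let $N$ be the set of indices other than $j$ and $l$. For each $R\subset N$ of size $m-1$, the ratio $Q_{R\cup\{j\}}/Q_{R\cup\{l\}}$ lies in $[1/\Gamma,\Gamma]$ for every feasible $Q$. By the result for pairs, these two terms contribute at least $L_R\phi_{jl}$. Summing over $R$ proves the lower bound.

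For the upper bound, use $Q_A=\prod_{r\in A}\min(L_r,\Gamma\min L)$. Then $0\le\log(L_A/Q_A)\le m\max s_{jl}$, and $\kappa(x,y)\le\frac12x\log^2(x/y)$ whenever $y\le x$.

(ii) Put $c=(L_j+L_l)/(1+\Gamma)$, so that $\phi_{jl}=\kappa(L_j,\Gamma c)+\kappa(L_l,c)$. Since $L_l\le c\le e^sL_l$ and $e^{-s}L_j\le\Gamma c\le L_j$, both $c/L_r$ and $L_r/(\Gamma c)$ are at most $e^{-\delta}$ for $r\in N$.

For $R\subset N$, set $z_R=L_jL_l/(\Gamma c^2)$ if $|R|=m-2$, and $z_R=1$ otherwise. Thus $z_R\in[e^{-s},e^s]$. For $B\subset N$, let $g^B$ equal $\Gamma c$ on $B\cup\{j\}$ and $c$ elsewhere. We seek weights $\mu_B\ge0$ satisfying
$$\sum_{B\subset N}\mu_B\,g^B_R=z_RL_R\qquad\text{for all }R\subset N.$$
The coefficient matrix is a tensor power of $\begin{pmatrix}1&1\\c&\Gamma c\end{pmatrix}$. Inverting it shows that $\mu_B$ is a positive multiple of
$$\sum_{R\subset N}z_R\prod_{r\in R\setminus B}\Big(-\frac{L_r}{\Gamma c}\Big)\prod_{r\in B\setminus R}\Big(-\frac{c}{L_r}\Big).$$
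The term $R=B$ is at least $e^{-s}$, and the other terms have total absolute value at most $e^s\{(1+e^{-\delta})^{n-2}-1\}$. The first condition therefore gives $\mu_B\ge0$. Alternatively, replacing every $z_R$ by one gives a product of at least $(1-e^{-\delta})^{n-2}$, and changes the sum by at most $(e^s-1)(1+e^{-\delta})^{n-2}$. The second condition therefore also suffices.

The vector $Q_A=\sum_B\mu_Bg^B_A$ is feasible. It equals $L_A$ when $A$ contains both or neither of $j$ and $l$. For $|R|=m-1$, it equals $\Gamma cL_R$ at $R\cup\{j\}$ and $cL_R$ at $R\cup\{l\}$. Its cost is exactly $G_{jl}$, which with (i) proves the claim. ∎

Part (i) shows that $K_{m,k}>0$ exactly when $\gamma<\ell_+-\ell_-$, which establishes the formula for $\Gamma^*$. It also shows that $F=G=0$ when every $s_{jl}$ vanishes.

*Normal case.* Suppose $\|\ell\|^2<0.51\gamma^2$ and $s_{jl}>0$. Since $(\ell_j-\ell_l)^2\le2\|\ell\|^2$, we have $s_{jl}<0.01\gamma$. With $u=(\ell_j+\ell_l)/2$, every other coordinate satisfies
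$$\|\ell\|^2\ge\tfrac12(\ell_j-\ell_l)^2+\tfrac23(\ell_r-u)^2,$$
so $|\ell_r-u|<0.13\gamma$. Consequently no other ordered pair has positive excess. For large $\gamma$, Lemma 2(ii) applies with $\delta=0.36\gamma$ and the first condition. Hence $F=G$ throughout the ball $\|\ell\|^2<0.51\gamma^2$.

Everywhere, $F$ and $G$ are at most $Ce^{C\|\ell\|}$ for a constant $C$ independent of $\gamma$. The $\ell_j$ are independent $N(-\tau^2/2,\tau^2)$ variables under $E_0$, so
$$E_0|F-G|\le\exp\{-0.255\gamma^2/\tau^2+O(\gamma)\}.$$
By (A.2), this is $o(K_{1,1})$, and (A.4) gives the result.

*Bounded case.* Put $\omega=\ell_+-\ell_--\gamma$, which decreases to zero. Fix a small $\delta>0$, and call a coordinate *central* if it lies in $[\ell_-+2\delta,\ell_+-2\delta]$. If $s_{jl}>0$, then
$$s_{jl}\le\omega,\qquad \ell_l+s_{jl}\le\ell_-+\omega,\qquad \ell_j-s_{jl}\ge\ell_+-\omega.$$
If in addition all other coordinates are central and $\omega$ is small enough, no other ordered pair has positive excess. Lemma 2(ii), with the second condition, then gives $F=G$.

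Because $\ell$ is bounded, $\phi_{jl}$ lies between two fixed positive multiples of $s_{jl}^2$. Lemma 2(i) therefore implies, for small $\omega$,
$$|F-G|\le C\sum_{j\ne l}\phi_{jl}\,\mathbf 1\{\ell_r\text{ is not central for some }r\ne j,l\},$$
where $C$ depends on neither $\omega$ nor $\delta$. By independence, $E_0|F-G|/K_{1,1}$ is at most a constant times the probability that one coordinate is not central. This probability tends to zero with $\delta$, because there are no atoms at the endpoints. Equation (A.4) completes the proof. ∎

### A.4. Proofs of Theorem 4 and Corollary 1

Let $\eta_{a,t}$ be $\eta$ clipped to $[\sigma(a),\sigma(a+t)]$, and put $\Psi_\theta(a,t)=E\,\mathrm{kl}(\eta,\eta_{a,t})$. The function $b\mapsto\mathrm{kl}\{\eta,\sigma(b)\}$ is convex with derivative $\sigma(b)-\eta$. As in A.1, $\Psi_\theta$ is therefore jointly convex, with
$$\partial_a\Psi_\theta=E\{\sigma(a)-\eta\}_+-E\{\eta-\sigma(a+t)\}_+,\qquad\partial_t\Psi_\theta=-E\{\eta-\sigma(a+t)\}_+.$$
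The first derivative changes sign, so (4.4) has a solution, and at that solution the gradient is $(0,-p_\theta(\Gamma))$. Dominated convergence gives $\Psi_\theta(-t/2,t)\to0$. Integrating the subgradient yields
$$J_\theta(\Gamma)=\min_a\Psi_\theta(a,\gamma). \tag{A.5}$$

*Upper bound.* Let $a$ solve (4.4), and write $\tilde\eta=\eta_{a,\gamma}$. Then $E\tilde\eta=E\eta=\theta$, so
$$\tilde f_1=f\tilde\eta/\theta,\qquad\tilde f_0=f(1-\tilde\eta)/(1-\theta)$$
are densities. Their ratio varies by a factor of at most $\Gamma$. In the two-sample model with these densities, the conditional distribution of $A$ therefore belongs to $\mathcal C_\Gamma$. The chain rule for divergence gives
$$K_{m,k}\le m\,\mathrm{KL}(f_1\|\tilde f_1)+k\,\mathrm{KL}(f_0\|\tilde f_0)=n\,E\,\mathrm{kl}(\eta,\tilde\eta)=nJ_\theta.$$

*Lower bound.* Fix $\epsilon>0$. Choose a finite set $\mathcal G$ such that, for each $b\in[\operatorname{logit}\theta-\gamma,\operatorname{logit}\theta]$, some $a\in\mathcal G$ satisfies $[b,b+\gamma]\subset[a,a+\gamma+\epsilon]$. Write $\eta_a=\eta_{a,\gamma+\epsilon}$, and define
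$$\xi_a(A)=\sum_{j\in A}\log\frac{\eta(Y_j)}{\eta_a(Y_j)}+\sum_{j\notin A}\log\frac{1-\eta(Y_j)}{1-\eta_a(Y_j)},\qquad\xi(A)=\min_{a\in\mathcal G}\xi_a(A).$$

Fix the outcomes and $g\in[1,\Gamma]^n$. Choose $b$ so that $v_j=\sigma(b+\log g_j)$ satisfies $\sum v_j=m$. Necessarily $b\in[\operatorname{logit}\theta-\gamma,\operatorname{logit}\theta]$, so we may take the corresponding $a\in\mathcal G$.

The distribution $q_g$ is that of independent Bernoulli$(v_j)$ indicators conditioned to sum to $m$. If a sum of independent Bernoulli variables has an integer mean, that mean is a mode (Darroch, 1964). The conditioning event thus has probability at least $1/(n+1)$, and
$$\sum_Aq_g(A)e^{\xi(A)}\le(n+1)\prod_j\Big\{v_j\frac{\eta(Y_j)}{\eta_a(Y_j)}+(1-v_j)\frac{1-\eta(Y_j)}{1-\eta_a(Y_j)}\Big\}\le n+1.$$
For the last step, each factor equals $1+(v_j-\eta_a)(\eta-\eta_a)/\{\eta_a(1-\eta_a)\}$. This is at most one because $v_j$ lies in the clipping interval.

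The bound extends by linearity to all of $\mathcal C_\Gamma$. Jensen's inequality then gives $\mathrm{KL}(\pi\|\mathcal C_\Gamma)\ge\sum_A\pi(A)\xi(A)-\log(n+1)$, and hence
$$K_{m,k}\ge E\,\xi(A)-\log(n+1).$$
For each $a\in\mathcal G$, the law of large numbers gives $\xi_a(A)/n\to\Psi_\theta(a,\gamma+\epsilon)$ in mean. Since $\mathcal G$ is finite, (A.5) and $p_\theta\le1$ imply
$$\liminf K_{m,k}/n\ge J_\theta(\Gamma e^\epsilon)\ge J_\theta(\Gamma)-\epsilon.$$
Let $\epsilon\downarrow0$. Finally, a design with several stratum types has a slope per subject that is a weighted average of the values $K_{m,k}/(m+k)$. Together with Theorem 2, this proves Theorem 4. ∎

For Corollary 1, take $\theta=1/2$. Then $\eta=\sigma(\ell)$ and $\ell$ is symmetric under $f$, so $a=-\gamma/2$ solves (4.4). Consequently,
$$J_{1/2}(\Gamma)=E\big[\mathrm{kl}\{\sigma(|\ell|),\sigma(\gamma/2)\}\,\mathbf 1\{|\ell|>\gamma/2\}\big].$$
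Here $|\ell|$ is distributed as $|N(\tau^2/2,\tau^2)|$, which is the distribution of $M$ for pairs with effect $\tau/\sqrt2$. This proves the identity, and (A.2) gives $J_{1/2}=\exp\{-\gamma^2/(8\tau^2)+O(\gamma)\}$.

For arbitrary $\theta$, use $a=\operatorname{logit}\theta-\gamma/2$ in (A.5). Since $b\mapsto\mathrm{kl}\{\eta,\sigma(b)\}$ is 1-Lipschitz and $\operatorname{logit}\eta=\operatorname{logit}\theta+\ell$,
$$J_\theta(\Gamma)\le E(|\ell|-\gamma/2)_+\le\exp\{-\gamma^2/(8\tau^2)+O(\gamma)\}.$$
This bound is uniform in $\theta$, because $|\ell|$ has the same distribution under $f_0$ and $f_1$. Among full matchings, Theorem 3(a) places the supremum between $K_{1,1}/2$ and $K_{1,1}$, so (A.2) completes the proof. ∎

### A.5. Proof of Proposition 1

Let $c(x)$ be the largest solution of (4.1) with $x_j=\lambda(y_j)$ in place of $\pi_j$. This function is nondecreasing in each coordinate and homogeneous of degree one. Multiplying $x_j$ by $t\ge1$ therefore multiplies $c(x)$ by at most $t$, so $x_j/c(x)$ is nondecreasing in $x_j$. By Theorem 1,
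$$e_{h,\Gamma}(j\mid w)=\max\big[x_j/\{\Gamma c(x)\},\ \min\{1,x_j/c(x)\}\big],$$
which is thus nondecreasing in $y_j$.

If treatment increases no outcome, each observed factor is at most the factor computed from the control potential outcomes. Those outcomes are fixed, so the argument in A.2 proves validity.

For the slope, it suffices to verify (A.3). Let $h^{(r)}$ be proportional to $L$ clipped to $[1/r,r]$. Clipping moves ratios toward one, so $1/h_j^{(r)}\le n+1/\pi_j$. Hence $0\le\mathrm{KL}(\pi\|h^{(r)})\le\log(n+1)$, and bounded convergence gives $E\,\mathrm{KL}(\pi\|h^{(r)})\to0$. For fixed $r$, the clipped function is an almost-everywhere limit of the permitted step functions with values in $[1/r,r]$. A second application of bounded convergence proves (A.3). ∎

## References

Bahadur, R. R. (1967). An optimal property of the likelihood ratio statistic. *Proceedings of the Fifth Berkeley Symposium*, 1, 13–26.

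Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. *Annals of Mathematical Statistics*, 35, 1317–1321.

Fogarty, C. B. (2025). Tilted sensitivity analysis in matched observational studies. arXiv:2503.09736.

Grünwald, P., de Heide, R., & Koolen, W. (2024). Safe testing. *Journal of the Royal Statistical Society, Series B*, 86, 1091–1128.

Heng, S., Chiu, E. K., & Kang, H. (2024). Towards robust matched observational studies with general treatment types: Consistency, efficiency, and adaptivity. arXiv:2403.14152.

Howard, S. R., & Pimentel, S. D. (2021). The uniform general signed rank test and its design sensitivity. *Biometrika*, 108, 381–396.

Huber, P. J. (1965). A robust version of the probability ratio test. *Annals of Mathematical Statistics*, 36, 1753–1758.

Larsson, M., Ramdas, A., & Ruf, J. (2025). The numeraire e-variable and reverse information projection. *Annals of Statistics*, 53, 1015–1043.

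Li, J. Q. (1999). *Estimation of Mixture Models*. Doctoral dissertation, Yale University.

Mathur, M. B., & VanderWeele, T. J. (2017). Sensitivity analysis for unmeasured confounding in meta-analyses. arXiv:1707.09076.

Raghavachari, M. (1970). On a theorem of Bahadur on the rate of convergence of test statistics. *Annals of Mathematical Statistics*, 41, 1695–1699.

Ram, A., & Ramdas, A. (2026). Power one sequential tests exist for weakly compact $\mathscr P$ against $\mathscr P^c$. arXiv:2604.03218.

Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. *Biometrika*, 74, 13–26.

Rosenbaum, P. R. (1991). A characterization of optimal designs for observational studies. *Journal of the Royal Statistical Society, Series B*, 53, 597–610.

Rosenbaum, P. R. (2002). *Observational Studies* (2nd ed.). Springer.

Rosenbaum, P. R. (2004). Design sensitivity in observational studies. *Biometrika*, 91, 153–164.

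Rosenbaum, P. R. (2010). Design sensitivity and efficiency in observational studies. *Journal of the American Statistical Association*, 105, 692–702.

Rosenbaum, P. R. (2011). A new u-statistic with superior design sensitivity in matched observational studies. *Biometrics*, 67, 1017–1027.

Rosenbaum, P. R. (2012). Testing one hypothesis twice in observational studies. *Biometrika*, 99, 763–774.

Rosenbaum, P. R. (2013). Impact of multiple matched controls on design sensitivity in observational studies. *Biometrics*, 69, 118–127.

Rosenbaum, P. R. (2015). Bahadur efficiency of sensitivity analyses in observational studies. *Journal of the American Statistical Association*, 110, 205–217.

Rosenbaum, P. R. (2024). Bahadur efficiency of observational block designs. *Journal of the American Statistical Association*, 119, 1871–1881.

Rosenbaum, P. R. (2025). A conditioning tactic that increases design sensitivity in observational block designs. *Journal of the Royal Statistical Society, Series B*, 87.

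Shekhar, S. (2025). Optimal anytime-valid tests for composite nulls. arXiv:2512.20039.

Ury, H. K. (1975). Efficiency of case-control studies with multiple controls per case: Continuous or dichotomous data. *Biometrics*, 31, 643–649.
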